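\documentclass[reqno]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}

\title[A short proof of an explicit bound for $\zeta$]{A short proof of an explicit bound for the\\ Riemann and Hurwitz zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta function, Hurwitz zeta function, explicit bounds, Vinogradov integral}
\subjclass[2020]{Primary 11M06, 11L15; Secondary 11M35.}

\begin{document}

\begin{abstract}
We give a short proof of the bound $|\zeta(\sigma+it)|\le 65|t|^{4.43(1-\sigma)^{3/2}}\log^{2/3}|t|$ in the range $1/2\le\sigma\le1$, $|t|\ge3$, and of its analogue for the Hurwitz zeta function. This contains Bellotti's theorem, in which the constants are $70.6995$ and $4.43795$. One elementary mean value estimate, applied twice, replaces the efficient differencing, smooth numbers and computer programs of the earlier proof.
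\end{abstract}
\maketitle

\section{Introduction}
Write $s=\sigma+it$. For $0<u\le 1$, the Hurwitz zeta function $\zeta(s,u)$ is the continuation of $\sum_{n\ge0}(n+u)^{-s}$, and $\zeta(s)=\zeta(s,1)$ is the Riemann zeta function. From the method of Korobov \cite{Kor58} and Vinogradov \cite{Vin58}, Richert \cite{Ric67} derived an estimate
\begin{equation}\label{richert}
|\zeta(\sigma+it)|\le A|t|^{B(1-\sigma)^{3/2}}\log^{2/3}|t|\qquad \left(|t|\ge3,\ \tfrac12\le\sigma\le1\right)
\end{equation}
with $B=100$. Admissible pairs $(A,B)$ were later given by Cheng \cite{Che99}, who obtained $(175,46)$, by Ford \cite{For02}, who obtained $(76.2,4.45)$, and by Bellotti \cite{Bel24}, who refined Ford's argument to reach $(70.6995,4.43795)$. The last two results also cover $\zeta(s,u)$. Such bounds are the input for explicit Korobov--Vinogradov zero-free regions, including those of \cite{Bel24}.

Two other results should be mentioned, neither of which is used here. Heath-Brown \cite{HB17} lowered $B$ below $1/2$, at the price of a factor $|t|^{\varepsilon}$ and an inexplicit constant. The recent preprint \cite{Ope26} announces a zero-free half-plane for Dirichlet $L$-functions, a statement which does not cover $\zeta(s,u)$ for general $u$.

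Our purpose is to give a much simpler proof of \cite[Theorem 1.1]{Bel24}. Both constants come out slightly smaller.

\begin{theorem}\label{main}
Let $A=65$ and $B=4.43$. If $|t|\ge3$, $\frac12\le\sigma\le1$ and $0<u\le1$, then
\begin{align*}
|\zeta(\sigma+it)|&\le A|t|^{B(1-\sigma)^{3/2}}\log^{2/3}|t|,\\
|\zeta(\sigma+it,u)-u^{-s}|&\le A|t|^{B(1-\sigma)^{3/2}}\log^{2/3}|t|.
\end{align*}
\end{theorem}

The problem is to bound sums of $(n+u)^{-it}$ with $n$ of size $N$. Ford and Bellotti replace $n$ by $n+ab$, freeze $n$, and take high moments in $a$ and in $b$. Their variable $b$ is at most $N^{0.1603}$, and two refined mean value theorems are needed to obtain enough cancellation from so short a range. We replace $n$ by $n+m$ and take high moments in $m$ and in \emph{$n$ itself}. The second variable then has almost $N$ values, and a mean value theorem of classical strength is enough.

The moment in $m$ is Vinogradov's integral
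\[
J_{r,k}(M)=\int_{[0,1]^k}\Big|\sum_{1\le m\le M}e(\alpha_1m+\dots+\alpha_km^k)\Big|^{2r}d\bal,\qquad e(x)=e^{2\pi ix}.
\]
The moment in $n$ leads to inequalities between sums of consecutive negative powers of $n+u$. The derivatives of these powers are polynomials times a common weight, which is almost constant on a short interval. The following statement therefore handles both moments. For $k\ge2$ and $l\ge0$, put
\[
\delta(k,l)=\frac{k(k+1)}2\left(1-\Big(1-\frac1k\Big)^l\right),\qquad
C_k=\frac{32k(k+6)^{(k+3)/2}}{((k-2)!)^{1/4}}.
\]

\begin{theorem}\label{mean}
Let $k\ge2$ and $0\le l\le5k$ be integers, and let $r=kl$. Let $\I$ be a half-open interval of length $P\ge1$, and let $w:\I\to[\frac12,1]$ be continuous. For each integer $n\in\I$, let $Z_n$ be a complex random variable of modulus $1$. Assume that $\E(Z_{x_1}\overline{Z_{y_1}}\cdots Z_{x_r}\overline{Z_{y_r}})=0$ unless
\begin{equation}\label{hyp}
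\Big|\sum_{i=1}^r\int_{y_i}^{x_i}(\xi-z)^{j-1}w(\xi)\,d\xi\Big|\le1\qquad\text{for all }1\le j\le k,\ z\in\I.
\end{equation}
Then
\[
\E\Big|\sum_{n\in\I}Z_n\Big|^{2r}\le(C_kP)^{2r}P^{-\delta(k,l)}.
\]
\end{theorem}

For example, take $\I=(0,M]$, $w=1$ and $Z_m=e(\alpha_1m+\dots+\alpha_km^k)$, with $\bal$ uniform on $[0,1]^k$. By orthogonality the expectation in the hypothesis vanishes unless every sum in \eqref{hyp} is zero. Hence
\begin{equation}\label{vmvt}
J_{r,k}(M)\le(C_kM)^{2r}M^{-\delta(k,l)}.
\end{equation}

From Theorem \ref{mean} we deduce the following exponential sum estimate, which gives Theorem \ref{main} by partial summation.

\begin{theorem}\label{sum}
Let $t\ge3$ and $2\le N\le t^2$ be real numbers, and put $\lambda=\log t/\log N$ and $L=\lceil N/\log t\rceil$. For $0<u\le1$ and $N<R\le N+L$,
\[
\Big|\sum_{N<n\le R}(n+u)^{-it}\Big|\le50LN^{-1/(100\lambda^2)}.
\]
\end{theorem}

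The corresponding estimate in \cite{Bel24}, for dyadic sums, has $132.94357$ in place of $100$.

Most of the ingredients are known. The shift $n\mapsto n+m$ is Vinogradov's original one \cite[Chapter VI]{Tit86}. The closest form of it to ours is Heath-Brown's \cite[Lemma 1]{HB17}, which counts pairs of values of $n$ where we count long tuples. The double use of H\"older's inequality goes back to \cite{Kor58,Vin58}. We arrange it as Ford does in \cite[Lemma 5.1]{For02}, and we follow him in keeping only a block of consecutive powers in the second moment. Theorem \ref{mean} is proved by the classical iteration of Vinogradov and Hua \cite{Hua49}, with separated variables supplied by the broad--narrow dichotomy of Bourgain and Guth \cite{BG11}. A $p$-adic combination of this kind appears in \cite{CHL22}. Finally, summing over blocks shorter than dyadic ones in order to lower $A$ was proposed in the arXiv version of \cite[Section 8]{Bel24}. What appears to be new is the high moment in $n$, and its treatment by the same theorem as the moment in $m$.

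\section{Background}
We need three textbook facts. The first is the Kusmin--Landau inequality.

\begin{lemma}[see \cite{Mor58}]\label{KL}
If $\phi$ is a real function on an interval $I$, with $\phi'$ continuous and monotonic and $0<\kappa\le|\phi'|\le\frac12$, then $|\sum_{n\in I}e(\phi(n))|\le1/\kappa$.
\end{lemma}

The second is van der Corput's differencing step.

\begin{lemma}\label{vdc}
Let $L,b$ be positive integers and $0<\theta<1$, with $2b\theta^{-2}\le L$. Suppose that $|z_n|\le1$, that $z_n=0$ outside a set of $L$ consecutive integers, and that $|\sum_nz_n|\ge4\theta L$. Then $|\sum_nz_{n+hb}\overline{z_n}|\ge4\theta^2L$ for some integer $1\le h<\theta^{-2}$.
\end{lemma}
\begin{proof}
Let $H=\lceil\theta^{-2}\rceil$, so that $Hb\le L$. At most $2L$ values of $n$ contribute to the right side of $H\sum_nz_n=\sum_n\sum_{0\le h<H}z_{n+hb}$. Cauchy's inequality gives
\[
16\theta^2L^2\le2L\Big(\frac LH+\max_{1\le h<H}\Big|\sum_nz_{n+hb}\overline{z_n}\Big|\Big),
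\]
and $L/H\le\theta^2L$.
\end{proof}

The third truncates the Dirichlet series.

\begin{lemma}\label{trunc}
For $t\ge3$, $\frac12\le\sigma\le1$ and $0<u\le1$,
\[
\Big|\zeta(s,u)-\sum_{0\le n\le t^2}(n+u)^{-s}\Big|\le3.3.
\]
\end{lemma}
\begin{proof}
Let $X=\lfloor t^2\rfloor$. By Euler summation \cite[Theorem 12.21]{Apo76}, the difference equals
\[
\frac{(X+u)^{1-s}}{s-1}-s\int_X^\infty\frac{x-\lfloor x\rfloor}{(x+u)^{s+1}}\,dx.
\]
Its modulus is at most $\sqrt{t^2+1}/t+\sqrt{(4t^2+1)/(t^2-1)}<3.3$.
\end{proof}

\section{Proof of Theorem \ref{mean}}
Put $Q=(k+6)^2$ and $\rho=P^{1-1/k}$. Divide $\I$ into $Q$ half-open intervals of length $P/Q$, which we call \emph{cells}. A tuple $(I_1,\dots,I_k)$ of distinct cells is \emph{separated} if they are in increasing order and no two are adjacent. In that case
\begin{equation}\label{sep}
\operatorname{dist}(I_i,I_j)\ge(2|i-j|-1)P/Q\qquad(i\ne j).
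\end{equation}
We first count lattice points in a product of separated cells.

\begin{lemma}\label{count}
Suppose that $P>Q$, $r\ge k$, $z\in\I$, and that $(I_1,\dots,I_k)$ is separated. On $\Omega=I_1\times\dots\times I_k$ define
\[
\Phi_j(\bx)=\sum_{i=1}^k\int_z^{x_i}(\xi-z)^{j-1}w(\xi)\,d\xi\qquad(1\le j\le k).
\]
For each $\by\in\Omega$, the number of integer points $\bx\in\Omega$ satisfying
\begin{equation}\label{box}
|\Phi_j(\bx)-\Phi_j(\by)|\le(2r-k)\rho^j\qquad(1\le j\le k)
\end{equation}
is at most
\[
\mathcal N:=(16r)^kQ^{k(k-1)/2}((k-2)!)^{-k/2}P^{(k-1)/2}.
\]
\end{lemma}
\begin{proof}
The map $\Phi=(\Phi_1,\dots,\Phi_k)$ is injective on $\Omega$. Indeed, if $\Phi(\bx)=\Phi(\bx')$, then $\sum_i\int_{x_i'}^{x_i}F(\xi)w(\xi)\,d\xi=0$ for every polynomial $F$ of degree less than $k$. By placing at most one root in each of the $k-1$ gaps between the $I_i$, we can choose $F$ to have the sign of $x_i-x_i'$ throughout $I_i$ whenever $x_i\ne x_i'$. Each such $i$ contributes a positive term, so $\bx=\bx'$.

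The Jacobian of $\Phi$ is $\prod_iw(x_i)\prod_{i<j}(x_j-x_i)$. For fixed $i$, the $k-1$ numbers $2|i-j|-1$ with $j\ne i$, arranged in increasing order, are at least $1,1,3,3,5,5,\dots$, so their product is at least $(k-2)!$. By \eqref{sep}, the Jacobian is therefore at least
\[
V=2^{-k}(P/Q)^{k(k-1)/2}((k-2)!)^{k/2}.
\]

Attach to each integer solution $\bx$ of \eqref{box} the set of $\bx'\in\Omega$ with $\max_i|x_i'-x_i|<\frac12$. These sets are disjoint, and each has volume at least $2^{-k}$ because cells have length greater than $1$. Passing from $\bx$ to $\bx'$ changes $\Phi_j$ by at most $kP^{j-1}\le k\rho^j$. Thus $\Phi$ maps all these sets into one box with sides $4r\rho^j$ $(1\le j\le k)$. Comparing volumes, there are at most $2^k(4r)^k\rho^{k(k+1)/2}/V=\mathcal N$ solutions.
\end{proof}

We now prove the theorem by induction on $l$ and, for fixed $l$, on $\lceil P\rceil$. The hypothesis passes to subintervals. It also passes to smaller values of $l$, on taking $x_i=y_i$ for the surplus indices. The case $l=0$ is trivial, so let $l\ge1$. With $\delta=\delta(k,l)$ and $\delta'=\delta(k,l-1)$, we have
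\begin{equation}\label{rec}
\delta=\frac{k+1}2+\Big(1-\frac1k\Big)\delta',\qquad\delta\le\frac{(k+1)l}2\le r.
\end{equation}
Write $f_I=\sum_{n\in I}Z_n$ and $f=f_{\I}$, and let $\Xi=(C_kP)^{2r}P^{-\delta}$ be the bound to be proved. If $P\le Q$, then $|f|^{2r}\le(2P)^{2r}\le\Xi$, since $P^\delta\le Q^r$ and $C_k\ge2\sqrt Q$. So assume that $P>Q$.

At a given point of the probability space, call a cell $I$ \emph{large} if $|f_I|\ge|f|/(3Q)$. The other cells contribute at most $|f|/3$ to $f$. If at most $2k-2$ cells are large, it follows that $|f|\le(3k-3)\max_I|f_I|$. Otherwise, by taking every second large cell, we find a separated tuple of large cells. In both cases
\begin{equation}\label{dich}
|f|^{2r}\le(3k-3)^{2r}\sum_I|f_I|^{2r}+(3Q)^{2k}\sum_{\text{separated}}|f_{I_1}\cdots f_{I_k}|^2|f|^{2r-2k}.
\end{equation}
We show that each of the two terms has expectation at most $\Xi/2$.

\medskip\noindent\emph{The first term.}
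By \eqref{rec}, $2r-\delta-1\ge(3k-3)l/2$. The induction hypothesis for the cells therefore bounds the expectation by
\[
(3k-3)^{2r}Q^{1-2r+\delta}\,\Xi\le\left(\frac{(3k-3)^{2k}}{(k+6)^{3k-3}}\right)^l\Xi.
\]
The arithmetic--geometric mean inequality for $k/2,k/2,6$ gives $(k+6)^3\ge81k^2/2$. So the fraction in brackets is at most
\[
9(k-1)^2\Big(\frac29\Big)^{k-1}\cdot\Big(1-\frac1k\Big)^{2k-2}\le2\cdot\frac14=\frac12.
\]

\medskip\noindent\emph{The second term.}
Divide $\I$ afresh into $q=\lfloor P^{1/k}\rfloor$ half-open intervals $K$ of length $P/q\in[\rho,2\rho]$. By H\"older's inequality (trivially, if $l=1$),
\[
|f|^{2r-2k}\le\frac1q\sum_K|qf_K|^{2r-2k}.
\]
The induction hypothesis for $l-1$ gives
\begin{equation}\label{prev}
\E|qf_K|^{2r-2k}\le(C_kP)^{2r-2k}\rho^{-\delta'}.
\end{equation}
Fix $K$, with midpoint $z$, and a separated tuple. Then $\E\big(|f_{I_1}\cdots f_{I_k}|^2|qf_K|^{2r-2k}\big)$ is the sum, over integer points $\bx,\by\in I_1\times\dots\times I_k$, of
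\begin{equation}\label{term}
\E\big(Z_{x_1}\overline{Z_{y_1}}\cdots Z_{x_k}\overline{Z_{y_k}}\,|qf_K|^{2r-2k}\big).
\end{equation}
Each term \eqref{term} is bounded in modulus by \eqref{prev}. If it is nonzero, then \eqref{hyp} holds for some choice of $x_i,y_i\in K$ $(k<i\le r)$. Each of these $r-k$ pairs contributes at most $2\rho^j$ to the sum in \eqref{hyp}. Hence $|\Phi_j(\bx)-\Phi_j(\by)|\le1+2(r-k)\rho^j$, which implies \eqref{box}.

The vector $\by$ has increasing coordinates and determines the separated tuple, so together they can be chosen in at most $\binom{\lceil P\rceil}k\le P^k$ ways. Lemma \ref{count} then leaves at most $\mathcal N$ choices for $\bx$. By \eqref{rec} and $r\le5k^2$, the second term of \eqref{dich} has expectation at most
\begin{align*}
(3Q)^{2k}P^k\mathcal N(C_kP)^{2r-2k}\rho^{-\delta'}
&=\left(\frac{144r(k+6)^{k+3}}{C_k^2\sqrt{(k-2)!}}\right)^k\Xi\\
&\le\Big(\frac{720}{1024}\Big)^k\Xi\le\frac\Xi2.
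\end{align*}
This completes the induction.\qed

\section{Proof of Theorem \ref{sum}}
Let $S$ be the sum in the theorem. The interval $\I=(N,N+L]$ contains exactly $L$ integers, so $|S|\le L$. Since $e^{3.9}<50$ and $\lambda\ge\frac12$, we may assume that
\[
\log N\ge390\lambda^2>97.
\]
Then $390\lambda^3\le\log t\le\frac1{19}(\log N)^{3/2}$. It follows that
\begin{equation}\label{sizeL}
L+1\le\frac N{130\lambda^3},\qquad L\ge N^{0.95},\qquad\text{and}\quad L\ge N^{0.999}\ \text{ if }\lambda\ge10.
\end{equation}

\subsection{Case $\lambda\ge10$}
Choose
\[
k=\lfloor1.51\lambda\rfloor,\quad r=5k^2,\quad d=\lfloor\lambda/5\rfloor,\quad p=d(d+3),\quad M=\lceil3N^{1/3}\rceil.
\]
We shall apply Theorem \ref{mean} in degree $k$ to a $2r$-th moment, and in degree $d$ to a $2p$-th moment. As $\log N\ge39000$, we have
\begin{equation}\label{param}
d\ge2,\qquad7d\le k<7.55(d+1),\qquad M\le N^{0.334}\le L^{0.335}.
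\end{equation}

Define $\bal(n)=(\alpha_1(n),\dots,\alpha_k(n))$, $W(n)$ and $\eta$ by
\[
\alpha_j(n)=\frac{(-1)^jt}{2\pi j(n+u)^j},\quad
W(n)=\frac1M\sum_{m=1}^Me\Big(\sum_{j=1}^k\alpha_j(n)m^j\Big),\quad
\eta=\frac1L\sum_{n\in\I}|W(n)|.
\]
For $1\le m\le M$, replacing $n$ by $n+m$ in the summand changes $S$ by at most $2M$. By Taylor's theorem, $-t\log(1+m/(n+u))$ differs from $2\pi\sum_j\alpha_j(n)m^j$ by at most
\[
t(M/N)^{k+1}\le N^{\lambda-0.666\cdot1.51\lambda}\le N^{-0.05}.
\]
Averaging over $m$ gives
\begin{equation}\label{shift}
|S|\le L\eta+LN^{-0.05}+2M\le L\eta+LN^{-1/(100\lambda^2)}.
\end{equation}

Choose $c_n$ with $|c_n|=1$ and $|W(n)|^r=c_nW(n)^r$, and put
\[
G(\bv)=\frac1L\sum_{n\in\I}c_ne(\bal(n)\cdot\bv)\qquad(\bv\in\mathbb Z^k).
\]
Let $\nu(\bv)$ be the proportion of $(m_1,\dots,m_r)\in\{1,\dots,M\}^r$ for which $\sum_im_i^j=v_j$ for all $1\le j\le k$. Then $\nu$ is supported on the box $\mathcal B$ given by $1\le v_j\le rM^j$, and $\sum\nu(\bv)^2=M^{-2r}J_{r,k}(M)$. H\"older's inequality gives
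\[
\eta^r\le\frac1L\sum_{n\in\I}c_nW(n)^r=\sum_{\bv}\nu(\bv)G(\bv).
\]
A second application of H\"older's inequality, followed by Cauchy's, gives
\begin{equation}\label{holder}
\eta^{2rp}\le\Big(\sum_{\bv}\nu(\bv)|G(\bv)|^p\Big)^2\le M^{-2r}J_{r,k}(M)\sum_{\bv\in\mathcal B}|G(\bv)|^{2p}.
\end{equation}
The last sum is the moment in $n$.

\begin{lemma}\label{second}
We have
\[
\sum_{\bv\in\mathcal B}|G(\bv)|^{2p}\le(5r)^kM^{k(k+1)/2}C_d^{2p}L^{-\delta(d,d+3)}.
\]
\end{lemma}
\begin{proof}
Put $V_j=2rM^j$. Let $\bv$ be a random point of $\mathbb Z^k$ with independent coordinates, where $v_j$ takes the value $v$ with probability
\[
\frac1{V_j}\left(\frac{\sin(\pi v/V_j)}{\pi v/V_j}\right)^2
\]
(read as $1/V_j$ when $v=0$). By Poisson summation these probabilities sum to $1$, and
\begin{equation}\label{fejer}
\E\,e(\beta v_j)=\max(0,1-V_j\|\beta\|),
\end{equation}
where $\|\beta\|$ is the distance from $\beta$ to the nearest integer. Each value $1\le v\le rM^j$ has probability at least $4/(\pi^2V_j)\ge1/(5rM^j)$. So it suffices to show that $\E|G(\bv)|^{2p}\le C_d^{2p}L^{-\delta(d,d+3)}$.

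This is the conclusion of Theorem \ref{mean} in degree $d$, with $l=d+3\le5d$ and $Z_n=c_ne(\bal(n)\cdot\bv)$. We verify the hypothesis with
\[
w(\xi)=\Big(\frac N{\xi+u}\Big)^{g+1},\qquad g=\lceil\lambda\rceil+d-1.
\]
Here $d\le g\le6\lambda/5\le k$, and $\frac12\le w\le1$ on $\I$ by \eqref{sizeL}.

Suppose that $\E(Z_{x_1}\overline{Z_{y_1}}\cdots Z_{x_p}\overline{Z_{y_p}})\ne0$. For $g-d<j\le g$, put
\[
\beta_j=\sum_{i=1}^p\big(\alpha_j(x_i)-\alpha_j(y_i)\big)=\pm\frac t{2\pi}\sum_{i=1}^p\int_{y_i}^{x_i}\frac{d\xi}{(\xi+u)^{j+1}}.
\]
By \eqref{fejer}, $\|\beta_j\|<1/V_j$. On the other hand, $j\ge\lambda$ and $p\le\lambda^2$, so \eqref{sizeL} gives $|\beta_j|\le pL/N<\frac12$. Thus $|\beta_j|<1/V_j$, and
\[
\Big|\sum_{i=1}^p\int_{y_i}^{x_i}(\xi+u)^bw(\xi)\,d\xi\Big|=\frac{2\pi N^{g+1}}t|\beta_{g-b}|\le\frac{N^{g+1}}{tM^{g-b}}\qquad(0\le b<d).
\]
Now let $z\in\I$ and $0\le a<d$. Expand $(\xi-z)^a$ in powers of $\xi+u$, and use $z+u\le2N$ and $3N^{1/3}\le M\le N$. We obtain
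\[
\Big|\sum_{i=1}^p\int_{y_i}^{x_i}(\xi-z)^aw(\xi)\,d\xi\Big|\le\frac{N^{g+1}(2N+M)^a}{tM^g}\le3^{d-g}N^{d+2g/3-\lambda}\le1,
\]
since $d+2g/3\le\lambda/5+4\lambda/5$. This is \eqref{hyp}.
\end{proof}

Insert Lemma \ref{second} and \eqref{vmvt}, with $l=5k$, into \eqref{holder}. As $(1-1/k)^{5k}\le e^{-5}$, this gives
\begin{equation}\label{eta}
\eta^{2rp}\le(5r)^kC_k^{2r}C_d^{2p}M^{e^{-5}k(k+1)/2}L^{-\delta(d,d+3)}.
\end{equation}
Only arithmetic remains.

\begin{lemma}\label{numbers}
With the parameters above,
\[
M^{e^{-5}k(k+1)/2}L^{-\delta(d,d+3)}\le L^{-0.23p}\qquad\text{and}\qquad(5r)^{k/(2rp)}C_k^{1/p}C_d^{1/r}\le48.
\]
\end{lemma}
\begin{proof}
By \eqref{param}, $k(k+1)\le59.52(d+1)^2$, and so $M^{e^{-5}k(k+1)/2}\le L^{0.0672(d+1)^2}$. The first claim therefore follows from
\[
\delta(d,d+3)-0.0672(d+1)^2-0.23d(d+3)\ge0.
\]
For $d=2$ the left side is $2.90625-0.6048-2.3>0$. For $d\ge3$ we use
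\[
\frac{d(d+1)}2\Big(1-\frac1d\Big)^{d+3}\le\frac{(d+1)(d-1)^3}{2ed^2}\le0.184(d-1)^2.
\]
The left side is then at least $0.0188d^2+0.0436d-0.2512>0$.

For the second claim, note that $C_k$ increases with $k$, since $C_{k+1}/C_k\ge(k+7)^{1/2}(k-1)^{-1/4}$. We check that $\log C_k\le3.8p$. If $d=2$, then $p=10$ and $k\le22$, and
\[
\log C_{22}=\log704+12.5\log28-\tfrac14\log20!<37.7.
\]
If $d\ge3$, then the integer $k$ is at most $10d$ by \eqref{param}, so
\[
\frac{\log C_k}p\le\frac{3.5+(5d+2.5)\log(12d)}{d(d+3)}.
\]
The right side is less than $3.7$ at $d=3$. It decreases for $d\ge3$, because $(5d+2.5)/d$ and $\log(12d)/(d+3)$ both do.

Finally, $k\ge7d$ gives $p/r\le1/98$, so $C_d^{1/r}\le C_k^{1/r}\le e^{0.04}$. Also $(5r)^{k/(2rp)}=(5k)^{1/(5kp)}\le e^{0.01}$. The product is at most $e^{3.85}<48$.
\end{proof}

By \eqref{eta}, Lemma \ref{numbers} and \eqref{sizeL},
\[
\eta\le48L^{-0.023/k^2}\le48N^{-1/(100\lambda^2)},
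\]
because $0.999\cdot0.023/1.51^2>0.01$. With \eqref{shift}, this proves the theorem for $\lambda\ge10$.

\subsection{Case $\frac12\le\lambda\le10$}
Here repeated differencing is enough. Put
\[
d=\lceil\lambda\rceil,\qquad\theta=N^{-1/(100\lambda^2)},\qquad b=\big\lceil N^{(d+1/4-\lambda)/d}\big\rceil.
\]
We have $2^d\le13\lambda^2$: this is clear for $d=1$, and $2^d\le13(d-1)^2$ for $2\le d\le10$. The exponent in the definition of $b$ lies in $(0,\frac34]$. Hence
\[
\theta^{-2^d}\le N^{0.13},\qquad b\le2N^{3/4},\qquad N^{-3/4}\le\frac{b^dt}{N^{d+1}}\le2^dN^{-3/4}.
\]

Suppose that $|S|\ge4\theta L$. Since $2b\theta^{-2^d}\le4N^{0.88}\le L$, we may apply Lemma \ref{vdc} successively with $\theta,\theta^2,\dots,\theta^{2^{d-1}}$. This produces positive integers $h_1,\dots,h_d$ with $h_1\cdots h_d\le N^{0.26}$ and
\begin{equation}\label{big}
\Big|\sum_{n\in I}e(\phi(n))\Big|\ge4\theta^{2^d}L\ge4N^{0.82}.
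\end{equation}
Here $I=(N,R-b(h_1+\dots+h_d)]$, and $\phi$ is the iterated difference of $-\frac t{2\pi}\log(x+u)$ with steps $h_1b,\dots,h_db$. The derivative
\[
\phi'(x)=\pm\frac{d!\,t}{2\pi}\int_0^{h_1b}\!\!\cdots\int_0^{h_db}\frac{d\xi_1\cdots d\xi_d}{(x+u+\xi_1+\dots+\xi_d)^{d+1}}
\]
is monotonic on $I$, and the bracket in the denominator lies in $[N,2N]$. Since $d!/2^{d+1}\ge\frac14$, $d\le10$ and $N>e^{97}$, we get
\[
\frac{N^{-3/4}}{8\pi}\le|\phi'(x)|\le\frac{2^dd!}{2\pi}N^{0.26-0.75}<\frac12.
\]
By Lemma \ref{KL}, the sum in \eqref{big} has modulus at most $8\pi N^{3/4}<4N^{0.82}$, a contradiction. Thus $|S|<4\theta L$, and Theorem \ref{sum} is proved.\qed

\section{Proof of Theorem \ref{main}}\label{final}
By complex conjugation we may take $t\ge3$. Put
\[
\tau=\log t,\qquad\Lambda=(412.5\tau^2)^{1/3}\le7.45\tau^{2/3},\qquad T=t^{B(1-\sigma)^{3/2}}.
\]
For any $D>0$, maximizing over $v\ge0$ shows that
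\begin{equation}\label{young}
(1-\sigma)v-\frac{v^3}{D\tau^2}\le\frac29\sqrt{3D}\,(1-\sigma)^{3/2}\tau.
\end{equation}
Take $D=132$, for which $\frac29\sqrt{3D}<4.43$. Then
\begin{equation}\label{weight}
x^{1-\sigma}\le Te^{25y^3/8}\qquad(x=e^{\Lambda y},\ y\ge0).
\end{equation}
For $N=e^{\Lambda y}$, the factor $N^{-1/(100\lambda^2)}$ in Theorem \ref{sum} equals $e^{-33y^3/8}$. We shall use the values
\begin{gather*}
\int_0^1e^{25y^3/8}\,dy=\sum_{n\ge0}\frac{(25/8)^n}{n!\,(3n+1)}<3.56,\\
\int_1^\infty e^{-y^3}\,dy=\Gamma(4/3)-\sum_{n\ge0}\frac{(-1)^n}{n!\,(3n+1)}<0.086.
\end{gather*}

We split the sum in Lemma \ref{trunc} at $e^\Lambda$. By \eqref{weight}, the terms with $1\le n\le e^\Lambda$ contribute at most
\begin{equation}\label{head}
1+\int_1^{e^\Lambda}x^{-\sigma}\,dx\le1+3.56\Lambda T.
\end{equation}

Terms with $e^\Lambda<n\le t^2$ occur only if $\Lambda<2\tau$. In that case $\tau>51$ and $e^\Lambda\ge\Lambda^3/6>1000\tau$. Group these terms into blocks $(N_j,\min(N_{j+1},t^2)]$, $j\ge0$, where
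\[
N_j=e^\Lambda(1+1/\tau)^j=e^{\Lambda(1+j\varepsilon)},\qquad\varepsilon=\frac{\log(1+1/\tau)}\Lambda\ge\frac1{1.01\Lambda\tau}.
\]
We have $N_{j+1}-N_j\le\lceil N_j/\tau\rceil\le1.001N_j/\tau$. By partial summation, Theorem \ref{sum} and \eqref{weight}, the $j$-th block contributes at most
\[
\frac{50.05}\tau N_j^{1-\sigma}e^{-33(1+j\varepsilon)^3/8}\le\frac{50.05\,T}\tau e^{-(1+j\varepsilon)^3}.
\]
The sum over $j$ is at most
\begin{equation}\label{tail}
\frac{50.05\,T}\tau\Big(\frac1e+\frac1\varepsilon\int_1^\infty e^{-y^3}\,dy\Big)\le(0.4+4.35\Lambda)T.
\end{equation}

Since $T\ge1$ and $\tau\ge1$, Lemma \ref{trunc}, \eqref{head} and \eqref{tail} give
\[
|\zeta(s,u)-u^{-s}|\le(4.7+7.91\Lambda)T\le64T\tau^{2/3}.
\]
Taking $u=1$ and adding $1$, we obtain $|\zeta(s)|\le65T\tau^{2/3}$.\qed

\section{A further improvement on $B$}
The choice $D=132$ keeps both constants below those of \cite{Bel24}. If a larger $A$ is acceptable, any $D>100$ may be used in \eqref{young}. The exponent $25y^3/8$ in \eqref{weight} then becomes $412.5y^3/D$, and $e^{-y^3}$ in \eqref{tail} becomes $e^{-cy^3}$ with $c=412.5(1/100-1/D)>0$. Both integrals in Section \ref{final} remain finite. Hence the two inequalities of Theorem \ref{main} hold for every
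\[
B>\tfrac29\sqrt{300}=3.8490\ldots,
\]
with a computable constant $A$ depending only on $B$. In particular, $B=3.85$ is admissible in \eqref{richert}.

\end{document}
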